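\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of Exact Realization for\\ Edge and Induced Three-Vertex Subgraph Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prescribe the densities of up to three of the following graphs: the edge and the four induced graphs on three vertices. Schein recently proved that a target at distance $\delta$ from the boundary of the asymptotically feasible region, and inside it, is attained exactly at every large order $n$ that two counting identities allow. We give a short, self-contained proof. It corrects an approximate solution in one step, by adding a disjoint union of blow-ups read off from the digits of the error in bases $4$ and $8$. The proof needs no local limit theorem and no description of any feasible region, and it shows that $n>C\delta^{-18}$ suffices.
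\end{abstract}

\section{Introduction}

If large graphs can approach a vector of subgraph densities, can a graph of a given order attain it exactly? The approachable vectors are known for edges and triangles~\cite{Razborov} and for all pairs of three-vertex graphs~\cite{HLNPS,GGHHKV}. Exact results were obtained for counts at or near their expectations in $G(n,p)$~\cite{JS,SSZ} and for the triangle count alone~\cite{KP}. For graphs on at most three vertices, Schein~\cite{Schein} answered the question throughout the interior of the feasible region. The purpose of this paper is to give a simpler proof of that theorem.

Write $|G|$ for the order of a simple graph $G$, and $\#H(G)$ for the number of vertex sets of $G$ that induce a copy of $H$. Let $H_i$ be the graph with three vertices and $i$ edges, and put
\[
\cA=\{K_2,H_0,H_1,H_2,H_3\},\qquad d_H(G)=\#H(G)\Big/\binom{|G|}{|H|}.
\]
For $\cH\subseteq\cA$, a vector $v\in(0,1)^{\cH}$ is \emph{$\delta,\cH$-interior} if each point of the Euclidean ball $B(v,\delta)$ is the limit of $(d_H(G_j))_{H\in\cH}$ along some graphs $G_j$ with $|G_j|\to\infty$.

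\begin{theorem}[Exact realization]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\delta>0$, let $\cH\subseteq\cA$ with $1\le|\cH|\le3$, and let $v$ be $\delta,\cH$-interior. For every $n>C\delta^{-18}$, these two statements are equivalent.
\begin{itemize}
\item[(i)] Some $n$-vertex graph $G$ has $\#H(G)=\binom n{|H|}v_H$ for all $H\in\cH$.
\item[(ii)] The numbers $N_H=\binom n{|H|}v_H$, $H\in\cH$, extend to a family of nonnegative integers $(N_H)_{H\in\cA}$ with
\begin{equation}\label{eq:identities}
N_{H_0}+N_{H_1}+N_{H_2}+N_{H_3}=\binom n3,\qquad
N_{H_1}+2N_{H_2}+3N_{H_3}=(n-2)N_{K_2}.
\end{equation}
\end{itemize}
\end{theorem}

This is \cite[Theorem~1]{Schein}, where the threshold is noted to be polynomial in $\delta^{-1}$ but no exponent is given. Call $\cH$ a \emph{mixed pair} if it consists of one of $H_0,H_1$ and one of $H_2,H_3$. For every other $\cH$, our proof gives the threshold $C\delta^{-6}$.

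The proof in~\cite{Schein}, which extends a method of Janson and Spencer~\cite{JS}, edits a random graph in four rounds. It finds the edits using generalized $U$-statistics, concentration inequalities and a two-dimensional local limit theorem. The random model is chosen by a case analysis that involves winding numbers and the regions determined in~\cite{HLNPS,GGHHKV}.

We leave the random graph unedited. The counts of the connected graphs
\[
\cC=\{K_2,H_2,H_3\}
\]
add over disjoint unions, so any error in them can be cancelled on a small set of reserved vertices. An explicit graph does this. It settles every $\cH\subseteq\cC$, and then complementation and~\eqref{eq:identities} leave only the mixed pairs. One affine map reduces all four mixed pairs to the case $\cH=\cC$.

Several ingredients have earlier sources. Disjoint unions of blow-ups underlie the theorem of Erd\H{o}s, Lov\'asz and Spencer~\cite{ELS} on the independence of connected subgraph densities, and Lemma~\ref{lem:digits} is an integer version of its three-vertex case. Reserving a small flexible structure is the idea of the absorbing method~\cite{RRS}. From~\cite{Schein} we take three ideas: compensating for a graphon transformation by inverting its affine action on densities (done there for $|\cH|=3$), obtaining nondegeneracy from a two-block perturbation, and passing to a nearby arithmetic completion. Our transformation differs from the one in~\cite{Schein}. It is suggested by the multiplicativity of signed densities under products, as used by Thomason~\cite{Thomason}.

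Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:robust} contains the reduction for mixed pairs, and Section~\ref{sec:correct}, which can be read independently of it, contains the correction. They are combined in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive absolute constants whose values may change between occurrences. Constants implied by $O(\cdot)$ are also absolute.

\subsection{Profiles}

Write a point of $\mathbb R^{\cA}$ as $x=(x_e,x_0,x_1,x_2,x_3)$. The counts in an $n$-vertex graph satisfy~\eqref{eq:identities}, as one sees by counting triples, and pairs formed by an edge and a triple containing it. Since $(n-2)\binom n2=3\binom n3$, the \emph{profile} $d(G)=(d_H(G))_{H\in\cA}$ lies in the three-dimensional affine space
\[
P=\{x:\ x_0+x_1+x_2+x_3=1,\quad x_1+2x_2+3x_3=3x_e\}.
\]
Let $\pi_\cH:P\to\mathbb R^\cH$ be the coordinate projection. The coefficient columns of the two equations are $(0,-3),(1,0),(1,1),(1,2),(1,3)$, and any two of them are independent. Hence $\pi_\cH$ is an affine bijection if $|\cH|=3$, and its fibres are parallel lines if $|\cH|=2$.

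Call $x\in P$ \emph{$n$-integral} if $\binom n{|H|}x_H\in\mathbb Z$ for all $H\in\cA$. Statement~(ii) provides an $n$-integral point in $\pi_\cH^{-1}(v)$.

\subsection{Graphons and sampling}

We use the sampling model of~\cite{LS}, but only on finite spaces. A \emph{kernel} is a symmetric function $W:X\times X\to\mathbb R$, where $X$ is a finite probability space. It is a \emph{graphon} if $0\le W\le1$. In that case, form a random graph $W_n$ by drawing independent points $\xi_1,\dots,\xi_n\in X$ and then joining each pair $ij$ independently with probability $W(\xi_i,\xi_j)$. The vector $d(W)=\E\,d(W_n)$ is the same for all $n\ge3$.

Let $R$ be the closure of the set of all $d(W)$. It is a compact subset of $P\cap[0,1]^{\cA}$. The adjacency matrix of a graph $G$, with the uniform measure on the vertices, is a graphon with profile $d(G)+O(1/|G|)$. Since $\pi_\cH(R)$ is closed, every $\delta,\cH$-interior vector $v$ satisfies
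\begin{equation}\label{eq:interior}
B(v,\delta)\subseteq\pi_\cH(R).
\end{equation}
In particular $\delta\le1/2$. We call $x\in P$ \emph{$\rho$-deep} if $R$ contains every point of $P$ at distance less than $\rho$ from $x$.

\begin{lemma}[Sampling]\label{lem:sample}
For every $x\in R$ and $n\ge3$, some $n$-vertex graph $G$ has $\norm{d(G)-x}\le4/\sqrt n$.
\end{lemma}

\begin{proof}
Each coordinate of $d(W_n)$ is an average of indicators indexed by the $k$-sets of vertices, where $k\le3$. Indicators of disjoint sets are independent. The remaining pairs form a proportion at most $9/n$ of all pairs, and each has covariance at most $1/4$. Summing over the five coordinates gives $\E\norm{d(W_n)-d(W)}^2\le12/n$, so some outcome lies within $\sqrt{12/n}$ of $d(W)$. Now take $d(W)$ close enough to $x$.
\end{proof}

\section{Choosing a robust profile}\label{sec:robust}

Throughout this section $\cH$ is a mixed pair. We show that a vector satisfying~\eqref{eq:interior} is the projection of a deep point. For a kernel $U$ and independent random points $\xi_1,\xi_2,\xi_3$, put $U_{ij}=U(\xi_i,\xi_j)$ and
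\[
t(U)=\bigl(\E\,U_{12},\ \E\,U_{12}U_{13},\ \E\,U_{12}U_{13}U_{23}\bigr).
\]
A graphon $W$ with profile $x$ has $t(W)=(x_e,p,x_3)$, where $p=x_2/3+x_3$. For a constant $q$, expanding the products shows that $t(W-q)$ equals
\[
(a_1,a_2,a_3)=\bigl(x_e-q,\ \ p-2qx_e+q^2,\ \ x_3-3qp+3q^2x_e-q^3\bigr).
\]
These formulas define affine coordinates on $P$. We choose $q$ so that \emph{$a_2$ depends only on $\pi_\cH(x)$}, according to the following table. Its last row follows from the equations of $P$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
\cH&\{H_0,H_3\}&\{H_1,H_2\}&\{H_1,H_3\}&\{H_0,H_2\}\\ \hline
q&\frac12&\frac12&\frac14&\frac34\\
a_2&\frac{x_0+x_3}3-\frac1{12}&\frac14-\frac{x_1+x_2}3&
\frac1{16}-\frac{x_1}6+\frac{x_3}2&\frac1{16}-\frac{x_2}6+\frac{x_0}2
\end{array}
\]
In the next two lemmas we identify $P$ with $\mathbb R^3$ through these coordinates, which changes distances by a bounded factor. Then $R\subseteq[-1,1]^3$ is the closure of the set of all $t(U)$ for which $q+U$ is a graphon.

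We construct a map close to the identity that sends $R$ into its interior. It scales $a_1$ and $a_3$ by the same factor, and will therefore send fibres of $\pi_\cH$ to fibres.

\begin{lemma}[An inward map]\label{lem:inward}
Let $b^*=(0,1/100,0)$. For $0<\eps\le1/2$ there are $\lambda,\mu=1+O(\eps)$ such that
\[
T(a)=(\lambda a_1,\ \mu a_2,\ \lambda a_3)+\eps^3b^*
\]
is $c\eps^3$-deep for every $a\in R$.
\end{lemma}

\begin{proof}
First, $b^*$ is an interior point of $R$. Indeed, on the uniform space $\{-1,1\}$ the kernel $Z(\sigma,\tau)=\alpha+\beta(\sigma+\tau)+\theta\sigma\tau$ has
\[
t(Z)=\bigl(\alpha,\ \alpha^2+\beta^2,\ \alpha^3+3\beta^2(\alpha+\theta)+\theta^3\bigr).
\]
At $(\alpha,\beta,\theta)=(0,1/10,0)$ this equals $b^*$, and the Jacobian is triangular with nonzero diagonal $1,2\beta,3\beta^2$. For nearby parameters $|Z|\le1/4$, so $q+Z$ is a graphon. The inverse function theorem gives the claim.

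Put $s=1-\eps$. The polynomial $f(\gamma)=s+2\gamma-3s\gamma^2$ satisfies $f(-1/3)=-2\eps/3<0<f(0)$. Fix a root $\gamma\in(-1/3,0)$ and set
\[
\lambda=s^2+2s\eps\gamma=s^3+3s^2\eps\gamma^2,\qquad
\mu=s(s+\eps\gamma)^2+\eps s^2\gamma^2.
\]
The two expressions for $\lambda$ agree because their difference is $s\eps f(\gamma)$.

Let $q+U$ and $q+V$ be graphons on $X$ and $Y$, and write $a=t(U)$ and $b=t(V)$. Form the probability space $X\sqcup(X\times Y)$ by giving weight $s$ to the measure on $X$ and weight $\eps$ to the product measure on $X\times Y$. Define a kernel $M$ on it by
\[
M(\xi,\xi')=U(\xi,\xi'),\qquad
M\bigl(\xi,(\xi',\eta')\bigr)=\gamma U(\xi,\xi'),\qquad
M\bigl((\xi,\eta),(\xi',\eta')\bigr)=V(\eta,\eta').
\]
As $1/4\le q\le3/4$, we have $|U|\le3/4$ and $|\gamma U|\le1/4$. Thus $q+M$ is a graphon. We claim that $t(M)$ equals
\[
\Phi(a,b)=\bigl(\lambda a_1+\eps^2b_1,\ \
\mu a_2+2s\gamma\eps^2a_1b_1+\eps^3b_2,\ \
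\lambda a_3+3s\gamma^2\eps^2a_2b_1+\eps^3b_3\bigr).
\]
The first coordinate is the mean of $M$. The second is the mean square of its row averages. Denoting row averages by a bar, these are $(s+\eps\gamma)\overline U(\xi)$ at $\xi$ and $s\gamma\overline U(\xi)+\eps\overline V(\eta)$ at $(\xi,\eta)$. In the third coordinate, the triples with $0,1,2,3$ points in $X\times Y$ contribute $s^3a_3$, $3s^2\eps\gamma^2a_3$, $3s\eps^2\gamma^2a_2b_1$ and $\eps^3b_3$, respectively. This proves the claim, and by continuity $\Phi(R\times R)\subseteq R$.

Finally, for $a\in R$ and $z\in\mathbb R^3$ we have $T(a)+z=\Phi(a,b)$ with
\[
b=b^*+\eps^{-3}\bigl(\eps z_1,\ \ z_2-2s\gamma a_1z_1,\ \ z_3-3s\gamma^2a_2z_1\bigr).
\]
If $\norm z<c\eps^3$ with $c$ small, then $b\in R$, and hence $T(a)+z\in R$.
\end{proof}

\begin{lemma}[Lifting an interior target]\label{lem:lift}
If $v$ satisfies~\eqref{eq:interior}, then the line $\pi_\cH^{-1}(v)$ contains a $c\delta^3$-deep point.
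\end{lemma}

\begin{proof}
Choose $y\in R$ with $\pi_\cH(y)=v$, and apply Lemma~\ref{lem:inward} with $\eps$ a small absolute multiple of $\delta$. Then $T$ is invertible and $T^{-1}(y)=y+O(\eps)$, so $\pi_\cH(T^{-1}(y))\in B(v,\delta)$. By~\eqref{eq:interior}, the fibre through $T^{-1}(y)$ meets $R$, say at $a=T^{-1}(y)+w$. The second coordinate is constant on fibres, so $w_2=0$ and
\[
T(a)=y+\lambda w.
\]
Since $w$ is parallel to the fibres, this point projects to $v$. It is $c\delta^3$-deep by Lemma~\ref{lem:inward}.
\end{proof}

\begin{lemma}[Nearby integral profiles]\label{lem:integral}
If the line $\pi_\cH^{-1}(v)$ contains an $n$-integral point, then each of its points is within $O(n^{-2})$ of an $n$-integral point of the line.
\end{lemma}

\begin{proof}
Let $H_k,H_l$ be the three-vertex graphs outside $\cH$. Subtracting $n-2$ from $N_{H_k}$, adding $n-2$ to $N_{H_l}$ and adding $l-k$ to $N_{K_2}$ preserves~\eqref{eq:identities}, integrality and the prescribed counts. On profiles this is a nonzero translation of length $O(n^{-2})$ along the line. Apply a suitable integer multiple of it.
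\end{proof}

\section{Correcting a sample}\label{sec:correct}

We first show that on $m$ vertices the three connected counts can be varied independently, in unit steps, over a constant fraction of their ranges.

\begin{lemma}[Correction by digits]\label{lem:digits}
Let $\kappa=10^{-9}$. For every $m\ge1$ there is an $m$-vertex graph $F_m$ with the following property. Given any integers $(r_H)_{H\in\cC}$ with $|r_H|\le\kappa m^{|H|}$, some $m$-vertex graph $F$ satisfies
\[
\#H(F)=\#H(F_m)+r_H\qquad(H\in\cC).
\]
\end{lemma}

\begin{proof}
If $m<218$, all $r_H$ vanish and there is nothing to prove. Otherwise choose $k=2^J$, with $J\ge1$, such that $109k\le m<218k$. Encode the connected counts of a graph $G$ by
\[
h(G)=\bigl(\#K_2(G),\ \ \#K_2(G)+\#H_2(G)+3\,\#H_3(G),\ \ \#H_3(G)\bigr).
\]
This vector adds over disjoint unions. Its middle entry equals $\frac12\sum_u\deg(u)^2$, because $\sum_u\binom{\deg(u)}2=\#H_2(G)+3\,\#H_3(G)$. Let $G[\ell]$ be the blow-up in which each vertex becomes an independent $\ell$-set and each edge a complete bipartite graph. Blowing up multiplies the entries of $h$ by $\ell^2,\ell^3,\ell^3$, so
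\[
h(G[2^j])=D^jh(G),\qquad D=\operatorname{diag}(4,8,8).
\]

For each digit vector $g\in\{0,\dots,3\}\times\{0,\dots,7\}^2$, let $Q_g$ be the disjoint union
\[
(14+3g_1-2g_2+3g_3)\,K_2\ \sqcup\ (24-g_1+g_2-3g_3)\,H_2\ \sqcup\ g_3\,H_3,
\]
where the coefficients, all nonnegative, are numbers of copies. From $h(K_2)=(1,1,0)$, $h(H_2)=(2,3,0)$ and $h(H_3)=(3,6,1)$ we get
\[
h(Q_g)=(62,86,0)+g,\qquad |Q_g|=100+3g_1-g_2\le109.
\]
Given digit vectors $g^{(0)},\dots,g^{(J-1)}$, the disjoint union of the graphs $Q_{g^{(j)}}[2^j]$ has fewer than $109k$ vertices. Add isolated vertices to obtain a graph $F$ of order $m$. Then
\[
h(F)=\sum_{j<J}D^j(62,86,0)+\sum_{j<J}D^jg^{(j)}.
\]
The first sum is fixed. By expansion in bases $4$, $8$ and $8$, the second takes every integer value in the box $[0,k^2)\times[0,k^3)^2$.

Let $F_m$ correspond to the centre $(k^2/2,k^3/2,k^3/2)$. We need $h(F)-h(F_m)=(r_{K_2},\,r_{K_2}+r_{H_2}+3r_{H_3},\,r_{H_3})$. This displacement stays in the box, since $\kappa m^2<k^2/2$ and $5\kappa m^3<k^3/2$.
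\end{proof}

\begin{lemma}[Connected counts]\label{lem:connected}
Let $\emptyset\ne\cH\subseteq\cC$, let $v$ satisfy~\eqref{eq:interior}, and let $n>C\delta^{-6}$. If $N_H=\binom n{|H|}v_H$ is an integer for each $H\in\cH$, then some $n$-vertex graph $G$ has $\#H(G)=N_H$ for all $H\in\cH$.
\end{lemma}

\begin{proof}
Reserve $m=\lfloor c_0\delta n\rfloor$ vertices, where $c_0$ is a small absolute constant, and define $u\in\mathbb R^\cH$ by
\[
\binom{n-m}{|H|}u_H=N_H-\#H(F_m).
\]
We have $\binom n{|H|}/\binom{n-m}{|H|}=1+O(m/n)$ and $\#H(F_m)\le m^{|H|}$, so $u=v+O(m/n)$. For $c_0$ small enough, $u\in B(v,\delta)\subseteq\pi_\cH(R)$. Lemma~\ref{lem:sample} therefore gives a graph $G_0$ on $n-m$ vertices for which the integers
\[
r_H=N_H-\#H(F_m)-\#H(G_0)\qquad(H\in\cH)
\]
satisfy
\[
|r_H|\le4n^{|H|-1/2}\le\kappa(c_0\delta/2)^3n^{|H|}\le\kappa m^{|H|}.
\]
The last two inequalities hold because $n>C\delta^{-6}$ with $C$ large. Set $r_H=0$ for $H\in\cC\setminus\cH$, and take $F$ from Lemma~\ref{lem:digits}. Every $H\in\cH$ is connected, so $G=G_0\sqcup F$ has $\#H(G)=\#H(G_0)+\#H(F_m)+r_H=N_H$.
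\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The counts of any graph satisfy~\eqref{eq:identities}, so (i) implies (ii). Assume (ii).

If $\cH\subseteq\cC$, apply Lemma~\ref{lem:connected}. If $\cH\subseteq\{K_2,H_0,H_1\}$, pass to complements. This exchanges $H_i$ with $H_{3-i}$ and replaces the edge density $x_e$ by $1-x_e$. It preserves interiority and the integrality of the prescribed counts, so Lemma~\ref{lem:connected} applies again.

Otherwise $|\cH|=3$ or $\cH$ is a mixed pair. In both cases we find a point $x\in\pi_\cH^{-1}(v)$ that is $n$-integral and $\rho$-deep.
\begin{itemize}
\item If $|\cH|=3$, take the point provided by (ii) and $\rho=\delta$. It is $\delta$-deep by~\eqref{eq:interior}, because $\pi_\cH$ is injective and does not increase distances.
\item If $\cH$ is a mixed pair, Lemma~\ref{lem:lift} gives a $c\delta^3$-deep point on the line $\pi_\cH^{-1}(v)$. By (ii) and Lemma~\ref{lem:integral}, the line has an $n$-integral point $x$ within $O(n^{-2})$ of it. As $n>C\delta^{-18}$, we may take $\rho=c\delta^3/2$.
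\end{itemize}
Since $\pi_\cC$ is a fixed affine bijection, $\pi_\cC(R)$ contains a ball about $\pi_\cC(x)$ whose radius is an absolute multiple of $\rho$. For $n>C\rho^{-6}$, Lemma~\ref{lem:connected} gives an $n$-vertex graph $G$ with $\pi_\cC(d(G))=\pi_\cC(x)$. Then $d(G)=x$, which proves (i). The condition on $n$ reads $n>C\delta^{-6}$ in the first case and $n>C\delta^{-18}$ in the second.
\end{proof}

\end{document}
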